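# Positive matching decompositions and the maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca and Welker defined the positive matching decomposition number $\operatorname{pmd}(G)$ of a graph $G$ in their study of Lovász–Saks–Schrijver ideals. We show that it is linear in the maximum degree $\Delta$: it is at most $36\Delta$ for all graphs and at most $12\Delta$ for bipartite graphs. To our knowledge, the previous bounds in terms of $\Delta$ were quadratic. We also disprove the conjecture of Farrokhi, Gharakhloo, and Yazdan Pour that the hypercube satisfies $\operatorname{pmd}(Q_n)=2n-1$. The conjecture fails for every $n\ge 5$, and in fact $\operatorname{pmd}(Q_n)\le (8/5+o(1))n$.

## 1 Introduction

Partitioning the edges of a graph into matchings of a special kind is a classical theme of graph theory. This paper concerns a variant from commutative algebra, in which the matchings are removed one after the other and each is constrained only by the edges that are still present.

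We begin with the definitions. All graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A matching $M$ of a graph $G$ is *positive* if there are weights $w:V(G)\to\mathbb R$ such that $w(u)+w(v)>0$ for $uv\in M$ and $w(u)+w(v)<0$ for $uv\in E(G)\setminus M$. A *positive matching decomposition* of $G$ is a partition $M_1,\dots,M_p$ of $E(G)$ such that each $M_i$ is a positive matching of $G-(M_1\cup\dots\cup M_{i-1})$. The least possible $p$ is denoted by $\operatorname{pmd}(G)$. Restricting the weights shows that $\operatorname{pmd}$ does not increase when we pass to a subgraph.

A vertex is *covered* by $M$ if it lies on an edge of $M$. The matching is *induced* if no edge outside $M$ joins two covered vertices. Induced matchings are positive, and a greedy coloring partitions the edges of a graph of maximum degree $\Delta$ into at most $2\Delta(\Delta-1)+1$ of them. Hence

$$\Delta\le \operatorname{pmd}(G)\le 2\Delta(\Delta-1)+1. \tag{1}$$

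Conca and Welker [3] introduced this parameter. For a field $\mathbb K$, the *Lovász–Saks–Schrijver ideal* $L_G^{\mathbb K}(d)$ is generated by the polynomials $\sum_{i=1}^d y_{u,i}y_{v,i}$ with $uv\in E(G)$. They proved that it is a radical complete intersection if $d\ge\operatorname{pmd}(G)$, and prime if $d>\operatorname{pmd}(G)$ [3, Theorem 1.3]. They also showed that $\operatorname{pmd}(G)\le 2|V(G)|-3$ when $G$ has at least two vertices, and that forests attain the lower bound in (1).

Farrokhi, Gharakhloo, and Yazdan Pour [4] characterized positive matchings by the absence of alternating closed walks. Among other results, they showed $\operatorname{pmd}(K_{m,n})=m+n-1$ and bounded $\operatorname{pmd}$ for bipartite graphs in terms of $\Delta$. For the hypercube they proved $\operatorname{pmd}(Q_n)\le 2n-1$, and they conjectured that equality holds for all $n\ge1$ [4, Conjecture 4.5]. Cartesian products were studied further in [5], and hypergraphs in [1].

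In bipartite graphs, the positive matchings are exactly the uniquely restricted matchings of Golumbic, Hirst, and Lewenstein [6]. The edge colorings of Baste, Rautenbach, and Sau [2] therefore give $\operatorname{pmd}(G)\le\Delta^2$ for bipartite $G$. We are not aware of an earlier bound that is subquadratic in $\Delta$.

In Section 2 we show that $\operatorname{pmd}(G)\le 36\Delta$, which is optimal up to the constant by (1). In Section 3 we show that certain Cartesian products with a cube need no more matchings than one of their factors, and we deduce that the hypercube conjecture is false. Section 4 lists what remains open.

## 2 A linear upper bound

We use the following criterion from [4, Theorem 2.1], and include a short proof for completeness. An *$M$-alternating closed walk* is a closed walk $u_1v_1u_2v_2\dots u_qv_qu_1$ with $u_iv_i\in M$ and $v_iu_{i+1}\in E(G)\setminus M$ for all $i\in[q]$, where $u_{q+1}=u_1$. Vertices may repeat. All vertices of such a walk are covered by $M$.

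**Lemma 1.** *A matching $M$ of $G$ is positive if and only if $G$ has no $M$-alternating closed walk.*

*Proof.* Along an $M$-alternating closed walk, the edges in $M$ and the edges outside $M$ have the same total weight. So a positive matching admits no such walk.

Conversely, suppose that there is no such walk. For a covered vertex $u$, let $\bar u$ be its partner in $M$. Define a digraph on the covered vertices as follows: for each edge $uv\notin M$ with both ends covered, include the arcs $(u,\bar v)$ and $(v,\bar u)$. A directed cycle would give an $M$-alternating closed walk. Hence there is an integer function $g$ that strictly increases along every arc.

For covered $u$, put $w(u)=g(u)-g(\bar u)+\frac12$. Each edge of $M$ has weight $1$. Every other edge $uv$ with both ends covered has weight
$$\big(g(u)-g(\bar v)\big)+\big(g(v)-g(\bar u)\big)+1\le -1.$$
Giving the uncovered vertices sufficiently negative weights completes the proof. ∎

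Let $\ell:V(G)\to\mathbb R$ be injective. For adjacent edges $vu$ and $vu'$, write $vu\prec vu'$ if $\ell(u)<\ell(u')$. A *chain* is a sequence of edges $e_1\prec e_2\prec\dots\prec e_h$. The sum of the labels of the two ends strictly increases along a chain, so no edge repeats.

The next lemma rules out alternating walks by making the labels increase along them, a technique also used in [2].

**Lemma 2.** *If every chain has at most $p$ edges, then $\operatorname{pmd}(G)\le p$.*

*Proof.* Let the *height* of an edge $e$ be the largest number of edges in a chain ending with $e$, and let $M_i$ be the set of edges of height $i$. If $e\prec f$, then $f$ has larger height than $e$. Adjacent edges are comparable, so each $M_i$ is a matching.

The graph $G_i=G-(M_1\cup\dots\cup M_{i-1})$ consists of the edges of height at least $i$. Thus, if $e\in M_i$ and $f$ is an edge of $G_i$ adjacent to $e$, then $e\prec f$. An $M_i$-alternating closed walk $u_1v_1\dots u_qv_qu_1$ in $G_i$ would therefore satisfy
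$$\ell(u_1)<\ell(u_2)<\dots<\ell(u_q)<\ell(u_1),$$
which is impossible. By Lemma 1, $M_i$ is positive in $G_i$. ∎

It remains to find labels without long chains. We choose them at random and apply the local lemma, which removes any dependence on the order of $G$. Leighton, Maggs, and Rao [8] used the local lemma for the same purpose in packet routing. We need the following form.

**Asymmetric Local Lemma** (see [9]). *Let $\mathcal A$ be a finite family of events. Suppose that each $A\in\mathcal A$ is mutually independent of the events outside some set $D(A)\subseteq\mathcal A$ with $A\in D(A)$, and that $\sum_{B\in D(A)}\Pr(B)\le\frac14$. Then, with positive probability, no event of $\mathcal A$ occurs.*

**Theorem 1.** *If $G$ is a graph of maximum degree $\Delta\geq 1$, then $\operatorname{pmd}(G)\le 36\Delta$. If $G$ is bipartite, then $\operatorname{pmd}(G)\le 12\Delta$.*

*Proof.* Let $h=36\Delta$ in the general case and $h=12\Delta$ in the bipartite case. By (1), we may assume that $\Delta\ge 19$ and $\Delta\ge7$, respectively. Choose the labels $\ell(v)$ independently and uniformly from $[0,1]$. They are distinct almost surely. By Lemma 2, it suffices to show that, with positive probability, there is no chain with $h$ edges.

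We first encode chains. Let $e_1\prec\dots\prec e_h$ be a chain, and order the ends of $e_1$ arbitrarily. Each step keeps one end and replaces the other by a vertex of larger label. So we can write $e_i=a_ib_i$ in such a way that each step changes exactly one coordinate of $(a_i,b_i)$ and increases its label.

Suppose that the chain has $N$ distinct vertices, and number them $1,\dots,N$ by increasing label. Let $I$ be the set of numbers of the $a_i$, and let $J$ be the set of numbers of the $b_i$. Then
$$I\cup J=[N]\qquad\text{and}\qquad |I|+|J|=h+1.$$
The resulting sequence of $h$ pairs of numbers starts at $(\min I,\min J)$. Each step advances one coordinate to the next element of $I$ or of $J$. We call any sequence of this form a *pattern on $[N]$*. If $G$ is bipartite, then all the $a_i$ lie on one side and all the $b_i$ on the other. In that case we only consider patterns with $I\cap J=\emptyset$.

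Let $P_N$ be the number of patterns on $[N]$. Given $I$ and $J$, there are at most $2^{h-1}$ patterns. Moreover,
$$\sum_{I\cup J=[N]}4^{|I|+|J|}=(4+4+16)^N=24^N,$$
so at most $24^N/4^{h+1}$ of these pairs $(I,J)$ satisfy $|I|+|J|=h+1$. Hence
$$P_N\le \frac{24^N}{2^{h+3}}. \tag{2}$$
In the bipartite case we must have $N=h+1$, and
$$P_{h+1}\le 2^{h+1}\cdot 2^{h-1}=4^h. \tag{3}$$

A *copy* of a pattern on $[N]$ is an injection $\varphi:[N]\to V(G)$ such that $\varphi(i)\varphi(j)\in E(G)$ for every pair $(i,j)$ of the pattern. To each pattern and each of its copies we associate the bad event
$$\ell(\varphi(1))<\dots<\ell(\varphi(N)),$$
which has probability $1/N!$. If no bad event occurs, then there is no chain with $h$ edges.

The pairs of a pattern form a connected graph on $[N]$. So, for a given pattern, a given $i\in[N]$, and a given vertex $v$, at most $\Delta^{N-1}$ copies satisfy $\varphi(i)=v$. The probabilities of the bad events involving $v$ therefore sum to at most
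$$S=\sum_N P_N\cdot N\cdot\frac{\Delta^{N-1}}{N!}=\sum_N \frac{P_N\,\Delta^{N-1}}{(N-1)!}.$$
Each bad event involves at most $h+1$ vertices, and it is mutually independent of the bad events that involve none of them. By the local lemma, it suffices to check that $(h+1)S\le\frac14$.

In the general case, (2) gives $S\le 3e^{24\Delta}/2^h$. Since $36\ln 2>24.95$, for $\Delta\ge19$ we obtain
$$(h+1)S\le 3(36\Delta+1)\,e^{-0.95\Delta}<\tfrac14.$$
In the bipartite case, (3) gives $S\le(4\Delta)^h/h!\le(4e\Delta/h)^h=(e/3)^{12\Delta}$. Since $12\ln(3/e)>1.18$, for $\Delta\ge7$ we obtain
$$(h+1)S\le(12\Delta+1)\,e^{-1.18\Delta}<\tfrac14.$$
This proves both bounds. ∎

Combining Theorem 1 with [3, Theorem 1.3] gives the following.

**Corollary 1.** *Let $G$ have maximum degree $\Delta\ge1$, and let $\mathbb K$ be any field. Then $L_G^{\mathbb K}(d)$ is a radical complete intersection for $d\ge36\Delta$, and it is prime for $d>36\Delta$.*

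In characteristic zero, Kapon [7] obtained linear bounds for such geometric properties by different methods.

## 3 Decompositions of hypercubes

Throughout this section $G$ is bipartite. We consider the Cartesian product $H=G\,\square\,Q_k$, whose vertices are the pairs $(x,z)$ with $x\in V(G)$ and $z\in\{0,1\}^k$. Write $|z|=z_1+\dots+z_k$. The graph $H$ is bipartite, and we fix a bipartition $(A,B)$.

An edge of $H$ is *inner* if it changes $x$, and *outer of direction $j$* if it changes $z_j$. The *fiber* of $x$ is the copy of $Q_k$ formed by the vertices $(x,z)$. An outer edge of direction $j$ is an *up edge* if its end in $A$ has $z_j=0$, and a *down edge* otherwise.

We use two observations. The first underlies the bound $2n-1$ in [4].

**(O1)** *The up edges of direction $j$ form an induced matching of $H$, and so do the down edges of direction $j$.*

Indeed, the up edges of direction $j$ cover the vertices of $A$ with $z_j=0$ and the vertices of $B$ with $z_j=1$. Any edge between two such vertices changes $z_j$, so it is one of these up edges. The same argument applies to down edges.

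For the second observation, we traverse every $M$-alternating closed walk so that the edges outside $M$ go from $A$ to $B$ and the edges of $M$ go from $B$ to $A$. Call an outer edge *rising* if this traversal increases $|z|$, and *falling* otherwise. Thus the rising edges are the up edges outside $M$ and the down edges in $M$. Since the walk is closed, we have:

**(O2)** *An $M$-alternating closed walk that contains an outer edge contains both a rising edge and a falling edge.*

The following lemma is a special case of a product bound in [5].

**Lemma 3.** *If $G$ is bipartite, then $\operatorname{pmd}(G\,\square\,Q_1)\le\operatorname{pmd}(G)+2$.*

*Proof.* First remove the down edges, which form a positive matching by (O1). Next remove the parts of an optimal decomposition of $G$ in order, in both copies of $G$ simultaneously. During these rounds all remaining outer edges are rising. By (O2), an alternating closed walk would lie in one copy of $G$, contrary to Lemma 1. Finally remove the up edges. ∎

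Starting from $Q_1$, Lemma 3 gives $\operatorname{pmd}(Q_n)\le2n-1$, at a cost of two matchings per dimension. We now show that many dimensions can sometimes be added at no cost.

A vertex coloring is *injective* if any two distinct vertices with a common neighbor receive different colors. Given such a coloring with colors $0,\dots,K-1$, one can remove the edges in order of the sum of the colors at their ends, as Conca and Welker [3] do for complete bipartite graphs. This takes $2K-1$ rounds, but few vertices are covered in the first and last rounds. We use the uncovered vertices to remove the outer edges.

**Theorem 2.** *If a bipartite graph $G$ has an injective coloring with at most $4k$ colors, then*
$$\operatorname{pmd}(G\,\square\,Q_k)\le 8k-1.$$

*Proof.* Let $c:V(G)\to\{0,\dots,4k-1\}$ be an injective coloring. Let $\pi$ be the permutation of the colors that exchanges $i$ with $i+k$, and $2k+i$ with $3k+i$, for $0\le i<k$. Label the vertices of $H=G\,\square\,Q_k$ by
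$$\ell(x,z)=\begin{cases}c(x)&\text{if }|z|\text{ is even},\\ \pi(c(x))&\text{if }|z|\text{ is odd}.\end{cases}$$
Call the fiber of $x$ *low* if $c(x)<2k$, and *high* otherwise. Then:

- (a) Every outer edge in a low fiber has one label in $[0,k)$ and the other in $[k,2k)$.
- (b) Every outer edge in a high fiber has one label in $[2k,3k)$ and the other in $[3k,4k)$.

The *level* of an inner edge is the sum of the labels of its ends. For $0\le s\le 8k-2$, let $L_s$ be the set of inner edges of level $s$. The labeling is an injective coloring of each copy of $G$, so $L_s$ is a matching.

Let $U_j^{\rm low}$ and $D_j^{\rm low}$ be the sets of up and down edges of direction $j$ in low fibers. Define $U_j^{\rm high}$ and $D_j^{\rm high}$ in the same way for high fibers. We remove the edges of $H$ in five stages. Within each stage, the index increases from round to round.

| Stage | Index | Set removed | Labels covered by its inner edges |
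|---|---|---|---|
| 1 | $j=1,\dots,k$ | $L_{j-1}\cup U_j^{\rm high}$ | less than $k$ |
| 2 | $j=1,\dots,k$ | $L_{8k-1-j}\cup D_j^{\rm low}$ | at least $3k$ |
| 3 | $j=1,\dots,k$ | $L_{k+j-1}\cup D_j^{\rm high}$ | less than $2k$ |
| 4 | $s=2k,\dots,6k-2$ | $L_s$ | unrestricted |
| 5 | $j=1,\dots,k$ | $L_{6k-2+j}\cup U_j^{\rm low}$ | at least $2k$ |

These $8k-1$ sets partition $E(H)$. The last column holds because all labels lie between $0$ and $4k-1$. It shows that the inner and outer edges of one round never meet the same fiber, so each set is a matching.

Let $M$ be one of these matchings, and let $L_s$ be its set of inner edges. Suppose that the graph remaining before the removal of $M$ contains an $M$-alternating closed walk $W$.

We claim that $W$ has no outer edge. Consider first a fiber that contains outer edges of $M$. Its covered vertices are precisely the ends of those edges. By (O1), no other outer edge of that fiber belongs to $W$. We now go through the stages.

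*Stage 1.* In a low fiber, only vertices with label less than $k$ are covered. By (a), every outer edge of such a fiber has an uncovered end. So all outer edges of $W$ lie in $U_j^{\rm high}\subseteq M$, and they are falling.

*Stage 2.* In a high fiber, only vertices with label at least $3k$ are covered. By (b), every outer edge of such a fiber has an uncovered end. So all outer edges of $W$ lie in $D_j^{\rm low}\subseteq M$, and they are rising.

*Stage 3.* The outer edges of $W$ in high fibers lie in $D_j^{\rm high}\subseteq M$, so they are rising. The low fibers lost all their down edges in Stage 2. Their remaining outer edges are up edges outside $M$, which are also rising.

*Stage 4.* The only remaining outer edges are the up edges in low fibers. They lie outside $M$, so they are rising.

*Stage 5.* Outer edges remain only in low fibers. Those on $W$ lie in $U_j^{\rm low}\subseteq M$, so they are falling.

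In each stage, (O2) now proves the claim.

Thus $W$ consists of inner edges. Its edges in $M$ and its edges outside $M$ are equal in number. They also have the same total level, namely the sum of the labels along $W$. The edges in $M$ have level $s$. However, all other remaining inner edges have level greater than $s$ in Stages 1, 3, 4, and 5, and level less than $s$ in Stage 2. This is a contradiction, so $M$ is positive by Lemma 1. ∎

Theorem 2 is best possible. It applies to $G=K_{4k,4k}$, which already requires $8k-1$ matchings [4]. Hence
$$\operatorname{pmd}(K_{4k,4k}\,\square\,Q_k)=\operatorname{pmd}(K_{4k,4k})=8k-1.$$

To apply Theorem 2 to hypercubes, we need injective colorings with few colors. When the dimension is a power of two, the cosets of a Hamming code suffice. For other dimensions we use a theorem of Östergård [10]: the vertices of $Q_m$ can be colored with $(1+o(1))m$ colors so that any two distinct vertices at distance at most two receive different colors. Only part (iii) below depends on this theorem.

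**Theorem 3.** *The following bounds hold.*

1. *(i) If $n=5\cdot2^r$ for an integer $r\ge0$, then $\operatorname{pmd}(Q_n)\le\frac85n-1$.*
2. *(ii) If $n\ge5$, then $\operatorname{pmd}(Q_n)<\frac95n-1$.*
3. *(iii) As $n\to\infty$, $\operatorname{pmd}(Q_n)\le\left(\frac85+o(1)\right)n$.*

*In particular, the conjecture $\operatorname{pmd}(Q_n)=2n-1$ is false for every $n\ge5$.*

*Proof.* (i) Let $k=2^r$, and let $h_1,\dots,h_{4k}$ be the elements of $\mathbb F_2^{\,r+2}$. Color $x\in\{0,1\}^{4k}$ with $c(x)=\sum_i x_ih_i$. The neighbors of $x$ receive the distinct colors $c(x)+h_i$, so this is an injective coloring of $Q_{4k}$ with $4k$ colors. Since $Q_{5k}=Q_{4k}\,\square\,Q_k$, Theorem 2 gives $\operatorname{pmd}(Q_{5k})\le8k-1$.

(ii) Choose $k=2^r$ with $5k\le n<10k$. By (i) and repeated use of Lemma 3,
$$\operatorname{pmd}(Q_n)\le 8k-1+2(n-5k)=2n-2k-1<\tfrac95n-1.$$

(iii) Let $m=\lceil4n/5\rceil$. By [10], $Q_m$ has an injective coloring with $K=(1+o(1))m$ colors. Let
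$$k=\max\{n-m,\lceil K/4\rceil\}=\left(\tfrac15+o(1)\right)n.$$
Then $Q_n$ is a subgraph of $Q_m\,\square\,Q_k$, and Theorem 2 gives $\operatorname{pmd}(Q_n)\le8k-1$. ∎

For example, $\operatorname{pmd}(Q_5)\le7$, whereas the conjectured value is $9$.

## 4 Concluding remarks

Theorem 1 determines the order of growth of $\operatorname{pmd}$ in terms of the maximum degree, but not the best constant. The graph $K_{\Delta,\Delta}$ requires $2\Delta-1$ matchings, and we know no graph that requires more. Does $\operatorname{pmd}(G)\le(2+o(1))\Delta$ hold for all graphs? One could also ask whether $\operatorname{pmd}(G)\le\Delta+O(k)$ for $k$-degenerate graphs.

For hypercubes, we have not determined the correct asymptotic value. The ratio $\operatorname{pmd}(Q_n)/n$ lies between $1$ and $8/5+o(1)$, and it would be interesting to know whether it tends to $1$.
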